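\documentclass[a4paper,twocolumn,prl,nofootinbib,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ket}[1]{| #1 \rangle }
\newcommand{\braket}[2]{\langle #1 | #2\rangle }
\newcommand{\braoket}[3]{\langle #1 | #2 | #3 \rangle }
\newcommand{\expect}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}

\begin{document}

\title{Wave function collapse under repeated non-demolition measurements\\
from a single first-passage inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bauer and Bernard showed that a long series of indirect quantum non-demolition (QND) measurements acts as one projective measurement, with a collapse rate given by a relative entropy. We derive their theorem, for finite or countably infinite system and probe bases, from one inequality of Ville whose proof takes a few lines. This inequality replaces the martingale convergence theorem, the strong law of large numbers and the linearization near the limit. It also bounds the probability of a false collapse uniformly in time.
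\end{abstract}

\maketitle

A projective measurement selects an eigenstate at random, with the probabilities given by Born's rule. An indirect measurement is gentler: the system is coupled to a probe, and only the probe is read. It is of non-demolition type when the coupling preserves a basis of system states, called pointer states. One probe usually says little about which pointer state is occupied, but many probes in succession drive the system into one of them.

Bauer and Bernard \cite{BB} turned this observation into a theorem by means of martingales, which had served earlier for stochastic Schr\"odinger equations \cite{Adler} and for the purification of quantum trajectories \cite{MK}. Their result has since been extended to varying probes and degenerate measurements \cite{BBB}, formulated for countable bases \cite{iterated}, related to tail events \cite{BFFS}, and carried over to continuous spectra \cite{BCFFS}. Our purpose is to prove the original theorem with less machinery.

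The guiding example is photon counting in a cavity \cite{Guerlin}. Atoms cross the cavity one at a time, and each is detected in one of two states. If the cavity holds $\alpha$ photons, the first state has probability $\cos^2[(\alpha\theta-\phi)/2]$, where $\theta$ and $\phi$ are set by the apparatus. For $\phi=0$ and irrational $\theta/\pi$ these numbers are all distinct, yet they are dense in $[0,1]$. We therefore allow infinitely many pointer states and assume no gap between them.

The general setting is that of \cite{BB}. The system has an orthonormal basis $\ket{\alpha}$, $\alpha\in A$, and starts in the state $\ket{\varphi_0}$. Every probe is prepared in the state $\ket{\psi}$, coupled to the system by a unitary $U$, and measured in an orthonormal basis $\ket{i}$, $i\in I$. The sets $A$ and $I$ are finite or countable. The QND hypothesis is that, for some unitaries $U_\alpha$ on the probe space,
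\begin{equation}\label{eq:qnd}
U(\ket{\psi}\otimes\ket{\alpha})=(U_\alpha\ket{\psi})\otimes\ket{\alpha}.
\end{equation}
An outcome $i$ thus multiplies the amplitude of $\ket{\alpha}$ by $\braoket{i}{U_\alpha}{\psi}$. The squared norm of the resulting vector is the probability of this outcome, and normalizing the vector gives the new state. With $\ket{\varphi_n}$ the state after $n$ probes, put
\[
p(i|\alpha)=|\braoket{i}{U_\alpha}{\psi}|^2,\qquad
q_n(\alpha)=|\braket{\alpha}{\varphi_n}|^2,
\]
and $q_n(F)=\sum_{\alpha\in F}q_n(\alpha)$ for $F\subset A$. States with $q_0(\alpha)=0$ are never populated, and we remove them from $A$. Two pointer states belong to the same \emph{class} if they have the same law $p(\cdot|\alpha)$. The measurement is \emph{non-degenerate} if every class has one element. For a pair $\gamma,\alpha$ we shall need
\begin{align*}
S(\gamma|\alpha)&=\sum_i p(i|\gamma)\log\frac{p(i|\gamma)}{p(i|\alpha)},\\
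\lambda(s)&=\sum_i p(i|\gamma)\Big(\frac{p(i|\alpha)}{p(i|\gamma)}\Big)^{s},\qquad s>0,
\end{align*}
where the sums run over the $i$ with $p(i|\gamma)>0$.\\

The theorem has four parts, numbered as in \cite{BB}. Non-degeneracy is assumed in the last three.\\
$i)$ Almost surely, $q_n$ converges to a random probability $q_\infty$ on $A$. This limit is $q_0$ conditioned on a class $C$, and $C$ is selected with probability $q_0(C)$ \cite{phases}.\\
$ii)$ Almost surely, $q_n(\Gamma)\to1$ for a random $\Gamma\in A$, so that $\ket{\varphi_n}$ tends to $\ket{\Gamma}$ up to a phase. The probability that $\Gamma=\gamma$ is $|\braket{\gamma}{\varphi_0}|^2$.\\
$iii)$ Almost surely, the frequency of each outcome $i$ tends to $p(i|\Gamma)$. The record of outcomes therefore identifies $\Gamma$.\\
$iv)$ Almost surely, for every $\alpha\neq\Gamma$,
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}\frac1n\log q_n(\alpha)=-S(\Gamma|\alpha)\in[-\infty,0).
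\end{equation}
False collapses obey the following estimates, in which $0<\varepsilon<1$.

$(a)$ Given $m$ outcomes leading to $q_m(\gamma)=1-\delta$, the probability that $\Gamma\neq\gamma$ is $\delta$. The probability that $q_n(\gamma)\le1-\varepsilon$ for some $n\ge m$ lies between $\delta$ and $\delta/\varepsilon$.

$(b)$ The probability that some $\gamma\neq\Gamma$ ever reaches $q_n(\gamma)\ge1-\varepsilon$ is at most $\varepsilon/(1-\varepsilon)$.

$(c)$ Condition on $m$ outcomes and on $\Gamma=\gamma$. Let $\alpha\neq\gamma$ have $q_m(\alpha)>0$, put $R_n=q_n(\alpha)/q_n(\gamma)$, and let $a>0$, $k\ge1$. The probability that $R_n\ge aR_m$ for some $n\ge m+k$ is at most $a^{-s}\lambda(s)^k$ whenever $\lambda(s)\le1$. For $a=1$ it is thus at most $\lambda_*^k$, where $\lambda_*=\inf_{s>0}\lambda(s)<1$ \cite{near}.\\

The argument of \cite{BB} calls on martingale convergence, the strong law of large numbers and Cram\'er's theorem, and it obtains $iii)$ and $iv)$ from a linearized recursion. We know of two shorter routes. One contracts the Lyapunov function $\sum_{\alpha\neq\beta}\sqrt{q_n(\alpha)q_n(\beta)}$ \cite{Rouchon,BGrP}. It gives exponential collapse for finite $A$, but does not by itself give $iii)$ or the exact rate. The other writes the law of the record as a mixture of product laws \cite{BBB,iterated,BGaP} and applies a strong law to the log-likelihoods \cite{BCFFS}. For finite $A$ this is quick once the strong law is granted. Infinite $A$ needs a further argument, classically Doob's consistency theorem \cite{Doob}, and the escape estimates need another.

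We keep the mixture formula and the square root from these works. Our point is that the elementary inequality behind the escape estimates already implies all the rest, so that $i)$--$iv)$ require no limit theorem of probability. The inequality is Ville's \cite{Ville}, and the individual ways of using it are classical \cite{credit}. What we contribute is the reduction of the whole theorem to it.

The proof begins with the mixture formula. For a word $w=(i_1,\dots,i_n)$ let $\prob_\alpha(w)=\prod_{k}p(i_k|\alpha)$. We identify a word with the set of sequences that begin with it, so that $\prob_\alpha$ is the law of independent outcomes drawn from $p(\cdot|\alpha)$. Write $w_n$ for the first $n$ terms of a sequence. Multiplying amplitudes through $n$ steps, and normalizing only at the end, gives the law $\prob$ of the record and the populations:
\begin{equation}\label{eq:mix}
\prob=\sum_\alpha q_0(\alpha)\prob_\alpha,\qquad
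q_n(\alpha)=\frac{q_0(\alpha)\prob_\alpha(w_n)}{\prob(w_n)}.
\end{equation}
An event is almost sure for $\prob$ exactly when it is almost sure for every $\prob_\gamma$. We may therefore fix $\gamma$ and work under $\prob_\gamma$, with expectation $\expect_\gamma$. Then $q_n(\gamma)>0$ almost surely, and
\begin{equation}\label{eq:ratio}
R_n=\frac{q_n(\alpha)}{q_n(\gamma)}
=R_0\prod_{k=1}^n\frac{p(i_k|\alpha)}{p(i_k|\gamma)}.
\end{equation}

Here is the inequality. \textit{Let $\mu$ and $\nu$ be finite measures on the sequences, of a given finite or infinite length, over a countable alphabet. Let $|\nu|$ be the total mass of $\nu$. Then, for $c>0$,}
\begin{equation}\label{eq:ville}
\mu\big\{\exists n:\ \nu(w_n)\ge c\,\mu(w_n)\big\}\le|\nu|/c.
\end{equation}
To prove it, let $W$ be the set of words that satisfy $\nu(w)\ge c\mu(w)$ while none of their proper prefixes does. The event is the disjoint union of the words in $W$, so its measure is $\sum_{W}\mu(w)\le\sum_W\nu(w)/c\le|\nu|/c$.

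Two special cases will be used repeatedly. First, let $g\ge0$ be a function of one outcome, with mean $\lambda=\expect_\gamma g\in(0,\infty)$, and put $G_n=g(i_1)\cdots g(i_n)$. Take $\mu=\prob_\gamma$, and let $\nu$ be the law of independent outcomes drawn from $p(i|\gamma)g(i)/\lambda$. As $\nu(w_n)=G_n\lambda^{-n}\mu(w_n)$, we get
\begin{equation}\label{eq:tilt}
\prob_\gamma\{\exists n:\ G_n\ge c\lambda^n\}\le1/c.
\end{equation}
Letting $c\to\infty$ shows that $G_n=O(\lambda^n)$, $\prob_\gamma$-almost surely. This last statement is also true if $\lambda=0$, since $G_n$ then vanishes for $n\ge1$. Second, take $\mu=\prob$ and $\nu=\sum_{\alpha\in F}q_0(\alpha)\prob_\alpha$. By (\ref{eq:mix}), $\nu(w_n)=q_n(F)\mu(w_n)$, so
\begin{equation}\label{eq:tail}
\prob\{\exists n:\ q_n(F)\ge\varepsilon\}\le q_0(F)/\varepsilon.
\end{equation}

We can now prove $i)$ and $ii)$. Let $C$ be the class of $\gamma$, let $\alpha\notin C$, and choose $g(i)=\sqrt{p(i|\alpha)/p(i|\gamma)}$. Its mean is
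\begin{equation}\label{eq:half}
\lambda(\tfrac12)=1-\frac12\sum_{i\in I}\Big(\sqrt{p(i|\alpha)}-\sqrt{p(i|\gamma)}\Big)^2<1.
\end{equation}
Hence $q_n(\alpha)\le R_n=R_0G_n^2\to0$, $\prob_\gamma$-almost surely. If $A$ is finite, it follows that $q_n(C)\to1$. If $A$ is infinite, take sets $F_j\downarrow\emptyset$ with finite complements. The variables $\sup_nq_n(F_j)$ decrease with $j$, and by (\ref{eq:tail}) their limit is almost surely $0$. Since $q_n(A\setminus C)$ is at most $q_n(F_j)$ plus finitely many terms that tend to $0$, we again have $q_n(C)\to1$.

Inside $C$ the ratios (\ref{eq:ratio}) are constant. So under $\prob_\gamma$ the limit of $q_n$ is $q_0$ conditioned on the class of $\gamma$. As $\prob_\gamma$ has weight $q_0(\gamma)$ in (\ref{eq:mix}), this is $i)$. In the non-degenerate case, assumed from now on, it says that $\Gamma=\gamma$ almost surely under $\prob_\gamma$. This gives $ii)$, and also shows that $\prob_\gamma$ is $\prob$ conditioned on $\Gamma=\gamma$.

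Frequencies and rates come from other choices of $g$. Let $X$ be a function of one outcome, with values in $[-\infty,\infty)$ and $\expect_\gamma e^X<\infty$. Denote by $\overline X_n$ its average over the first $n$ outcomes. For $0<s\le1$, the bound $G_n=O(\lambda^n)$ with $g=e^{sX}$ gives
\[
\limsup_n\overline X_n\le\frac1s\log\expect_\gamma e^{sX}
\le\expect_\gamma\frac{e^{sX}-1}{s}.
\]
As $s\downarrow0$, $(e^{sX}-1)/s$ decreases to $X$. By monotone convergence,
\begin{equation}\label{eq:avg}
\limsup_n\overline X_n\le\expect_\gamma X\qquad\prob_\gamma\text{-almost surely.}
\end{equation}
Applying this to the indicator of an outcome $i$ and to its negative proves $iii)$.

Next let $\alpha\neq\gamma$ and $X(i)=\log[p(i|\alpha)/p(i|\gamma)]$. Then $\expect_\gamma e^X\le1$ and $\expect_\gamma X=-S(\gamma|\alpha)$. This mean is negative, because $X\le2(e^{X/2}-1)$ and $\lambda(\frac12)<1$. Since $q_n(\gamma)\to1$, eq.~(\ref{eq:ratio}) reads $\frac1n\log q_n(\alpha)=\overline X_n+o(1)$. If $S(\gamma|\alpha)=\infty$, the bound (\ref{eq:avg}) is already (\ref{eq:rate}). Otherwise $X$ is integrable, and (\ref{eq:rate}) follows from (\ref{eq:avg}) for $X$ and for $-X$. For finite $I$ both are bounded on the support of $p(\cdot|\gamma)$, and the proof of (\ref{eq:rate}) is complete.

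For infinite $I$ we must extend (\ref{eq:avg}) to every integrable $X$, which we do by reading (\ref{eq:ville}) backwards in time. Let $Y\ge0$ be an integrable function of one outcome, and $T_n=Y(i_1)+\dots+Y(i_n)$. Let $\mu$ and $\nu$ be the images of $\prob_\gamma$ and of $Y(i_1)\prob_\gamma$ under the map to the sequence $(T_N,T_{N-1},\dots,T_1)$. A word $w=(t_N,\dots,t_n)$ describes an event that is symmetric in $i_1,\dots,i_n$. In computing $\nu(w)$ we may thus replace $Y(i_1)$ by $T_n/n$, which gives $\nu(w)=(t_n/n)\mu(w)$. Apply (\ref{eq:ville}) and let $N\to\infty$:
\[
\prob_\gamma\{\sup_n\overline Y_n>c\}\le\expect_\gamma Y/c.
\]
Now write $X=\min(X,M)+Y$ with $Y=(X-M)^+$. The first term obeys (\ref{eq:avg}), so $\limsup\overline X_n$ exceeds $\expect_\gamma X+c$ with probability at most $\expect_\gamma(X-M)^+/c$. This tends to $0$ as $M\to\infty$, for each $c>0$, and the extension follows.

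Only the escape estimates remain. By (\ref{eq:mix}), conditioning on $m$ outcomes restarts the experiment with $q_m$ in place of $q_0$, so we may take $m=0$. In $(a)$, the first claim is Born's rule $ii)$. The lower bound holds because $q_n(\gamma)\to0$ when $\Gamma\neq\gamma$, and the upper bound is (\ref{eq:tail}) with $F=A\setminus\{\gamma\}$.

For $(b)$, take $\nu=q_0(\gamma)\prob_\gamma$ and $\mu=\prob-\nu$, the restriction of $\prob$ to $\{\Gamma\neq\gamma\}$. The condition $q_n(\gamma)\ge1-\varepsilon$ is $\nu(w_n)\ge c\mu(w_n)$ with $c=(1-\varepsilon)/\varepsilon$. By (\ref{eq:ville}), the state $\gamma$ contributes at most $q_0(\gamma)\varepsilon/(1-\varepsilon)$, and we sum over $\gamma$.

For $(c)$, take $g(i)=[p(i|\alpha)/p(i|\gamma)]^s$, so that $G_n=(R_n/R_0)^s$ and $\lambda=\lambda(s)\le1$. The case $\lambda=0$ is trivial. Otherwise, $R_n\ge aR_0$ with $n\ge k$ implies $G_n\ge(a^s\lambda^{-k})\lambda^n$, and (\ref{eq:tilt}) gives the bound. Finally, $\lambda_*\le\lambda(\frac12)<1$ by (\ref{eq:half}). This completes the proof of $i)$--$iv)$. The base $\lambda_*$ is the one predicted in \cite{BB}, and it cannot be lowered \cite{sharp}.

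The theorem also tells an experimenter who knows $q_0$ when to stop. Send probes until some population reaches $1-\varepsilon$, and report the corresponding pointer state. By $ii)$ this takes finitely many probes almost surely. By $(b)$ the report differs from the eventual limit $\Gamma$ with probability at most $\varepsilon/(1-\varepsilon)$, whatever the dimensions and however weak the individual measurements.

\begin{thebibliography}{99}
\bibitem{phases} As in \cite{BB}, statement $i)$ concerns the populations. Relative phases inside a class need not converge, as $U_\alpha=e^{i\theta_\alpha}\mathrm{Id}$ shows. The description of the limit gives $\expect\,q_\infty=q_0$, and since $0\le q_n(\alpha)\le1$ the convergence also holds in $\mathbb{L}^1$.
\bibitem{near} In \cite{BB} this estimate is discussed for trajectories that stay near $\ket{\gamma}$, rather than conditionally on $\Gamma=\gamma$. The two agree up to a constant: by (\ref{eq:mix}), on every word with $q_n(\gamma)\ge1-\varepsilon$, the probability $\prob(w_n)$ lies between $q_0(\gamma)\prob_\gamma(w_n)$ and $(1-\varepsilon)^{-1}$ times this value.
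\end{thebibliography}

\end{document}
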